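\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\tM}{\widetilde{\mathcal{M}}_{6}}
\newcommand{\bM}{\overline{\mathcal{M}}_{6}}
\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\bX}{\overline{\mathcal{X}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Six lines in $\mathbb{P}^{2}$ by monomial charts]{Configurations of six lines in $\mathbb{P}^{2}$: the GKZ covering, the flip and the boundary points by monomial charts}
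\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosono, Lian, Takagi and Yau showed that the hypergeometric system $E(3,6)$ is
Zariski locally a GKZ system on the Baily-Borel-Satake compactification of its
parameter space, and that this compactification has two resolutions, related by
a flip, which carry large complex structure limits (LCSLs). We give a short
proof of these results which can be checked by hand. It uses neither the
secondary polytope nor the minimal model program. The flipping contraction is
given by eighteen monomials, and one $3\times3$ matrix of vanishing orders
yields all local solutions at all the LCSLs. We also show that the resolutions
have no further LCSLs, and that the covering by GKZ systems exists for every
$E(n,m)$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{\textbf{\textup{Introduction}}}

The periods of the Legendre family of elliptic curves satisfy Gauss's equation
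$E(2,4)$. At each of its three singular points this equation has one power
series solution and one logarithmic solution, and inverting their ratio produces
the elliptic lambda function. One dimension higher, four points on a line become
six lines in a plane, and the double cover is a K3 surface. Its periods satisfy
the system $E(3,6)$ studied by Matsumoto, Sasaki and Yoshida \cite{MSY}. Here the
natural compactification $\sM_{6}$ of the parameter space is singular, so it has
to be resolved before one can look for points with similar expansions. Such
points are called large complex structure limits (LCSLs).

Hosono, Lian, Takagi and Yau solved this problem in three theorems
\cite[Thms.~7.1, 6.12, 7.2]{HLTY}, all of which we reprove here. First, $\sM_{6}$
is covered by five copies of an open subset of a toric variety, and on each of
them the $\sD$-module of $E(3,6)$ is that of a GKZ system
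(\textbf{Theorem \ref{thm:GKZ}}). Second, $\sM_{6}$ has two algebraic resolutions
$\tM$ and $\tM^{+}$ which differ by a four dimensional flip
(\textbf{Theorem \ref{thm:flip}}). Third, LCSLs occur on these resolutions as
normal crossings of exceptional divisors (\textbf{Theorem \ref{thm:LCSL}}).

The proof in \cite{HLTY} finds the LCSLs on the toric variety of a secondary
polytope with 108 vertices. It then compares this variety with blow-ups of
$\sM_{6}$, using a computer enumeration of subdivisions and a computer primary
decomposition. The flip is made algebraic by the base point free theorem and the
existence of log flips \cite{BCHM}. The logarithmic solutions are left to the
sequel \cite{HLYII}.

We work instead on the hypersurface $x_{1}x_{2}x_{3}=u_{1}u_{2}$, the local model
of $\sM_{6}$, and never leave its monomial coordinates. Two observations make
this sufficient.
\begin{enumerate}
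\item The line bundle which should define the flipping contraction has an obvious
monomial generator on each chart of the resolution, and each of these monomials
is a section over the whole local model (Lemma \ref{lem:contraction}). So the
contraction and its flip are both obtained from blow-ups, and are projective by
construction.
\item The exponent matrix of a monomial has a simple expression in the orders of
the monomial along the five exceptional divisors (Lemma \ref{lem:matrix}). It
shows at once that a single Frobenius series is holomorphic at every point where
four of these divisors meet, on either side of the flip.
\end{enumerate}
Apart from textbook facts, the proofs of the three theorems quote only Coble's
description of the invariants of six points in the plane.

Several ingredients are taken from earlier work. The passage from $E(n,m)$ to a
GKZ system by gauge fixing is classical \cite{GKZ,AK}; we include a proof at the
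level of ideals. The toric variety and its birational map to $\sM_{6}$ are in
\cite{Reu}. The covering argument, the local model, the two blow-ups defining
$\tM$, the Segre cones which appear along the way, and the numerical class of the
contracting divisor are all from \cite{HLTY}. Small resolutions by blowing up
boundary divisors were used by Luxton \cite{Lux} and Schock \cite[Sect.~2]{Sch}
for the stable pair compactification of the same moduli space, which has the same
singularities as our intermediate variety $\bM$. The cohomology-valued Frobenius
series is due to Hosono, Lian and Yau \cite{HLY96,HLY97}; see also \cite{Sti}.
The Frobenius method is applied to $E(3,6)$ in \cite{HLYII}. Lee, Lian and Yau
\cite{LLY} treat general toric double covers, and find degeneration points on
resolutions of the Gr\"obner fan. Observation (2) takes the place of that fan
and of its comparison with $\sM_{6}$.

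Section \ref{sec:E36} fixes the definitions. Section \ref{sec:GKZ} derives the GKZ
system and the local model. Section \ref{sec:blowup} constructs the resolutions
and the flip, and Section \ref{sec:solutions} solves the system near the boundary.
Section \ref{sec:main} collects the results, and extends the covering to $E(n,m)$
as predicted in \cite[Conj.~7.4]{HLTY}.

\section{\textbf{\textup{The system $E(3,6)$ and its parameter space}}}\label{sec:E36}

\subsection{Differential operators}

Let $A=(a_{ij})$ be an $n\times m$ matrix of variables with $n<m$, and put
$\partial_{ij}=\partial/\partial a_{ij}$. Fix exponents $\alpha_{1},\dots,\alpha_{m}$
with sum $n$. The system $E(n,m)$ is the left ideal $\sE$ generated by
\begin{equation}\label{eq:E}
\begin{aligned}
(\mathrm{i})\quad & \textstyle\sum_{i}a_{ij}\partial_{ij}+\alpha_{j},\\
(\mathrm{ii})\quad & Z_{ri}:=\textstyle\sum_{j}a_{rj}\partial_{ij}+\delta_{ri},\\
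(\mathrm{iii})\quad & \square_{jl}^{ik}:=\partial_{ij}\partial_{kl}-\partial_{kj}\partial_{il}.
\end{aligned}
\end{equation}
By $E(3,6)$ we always mean the case $\alpha_{1}=\dots=\alpha_{6}=\frac12$. This is
the system satisfied by the periods of the double plane branched along the six
lines given by the columns of $A$. It is invariant under permutations of the
columns.

\subsection{The compactification $\sM_{6}$}

The group $G=GL(3,\mC)\times(\mC^{*})^{6}$ acts by $A\mapsto gA\tau$. Let $R_{d}$ be
the space of polynomials with
$P(gA\tau)=(\det g)^{2d}(\tau_{1}\cdots\tau_{6})^{d}P(A)$, and set
$\sM_{6}=\Proj\bigoplus_{d}R_{d}$. This GIT quotient is also the
Baily-Borel-Satake compactification \cite{Mat}, a fact we shall not need. It
contains the open set $P(3,6)$ on which all the maximal minors $[ijk]$ of $A$ are
non-zero. Put
\begin{gather*}
Y_{0}=[123][456],\qquad Y_{1}=[124][356],\qquad Y_{2}=[125][346],\\
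Y_{3}=[134][256],\qquad Y_{4}=[135][246].
\end{gather*}
Coble's theorem \cite[Chap.~I]{DO} says that $\bigoplus_{d}R_{d}$ is generated by
$Y_{0},\dots,Y_{4}$ and one element of degree two whose square is a quartic in
$Y_{0},\dots,Y_{4}$. Hence
\begin{equation}\label{eq:cover}
\sM_{6}=U_{0}\cup\dots\cup U_{4},\qquad U_{k}:=\{Y_{k}\neq0\}.
\end{equation}
Let $\sigma_{0},\dots,\sigma_{4}\in S_{6}$ be $e,(34),(35),(24),(25)$. Since
$Y_{0}(A\sigma_{k})=\pm Y_{k}(A)$, the automorphism $\sigma_{k}$ of $\sM_{6}$ maps
$U_{0}$ onto $U_{k}$.

\subsection{The $\sD$-module and its LCSLs}

Solutions of $E(3,6)$ are not $G$-invariant; they transform like $Y_{k}^{-1/2}$.
So by a \emph{solution} on an open subset of $U_{k}\cap P(3,6)$ we mean a
holomorphic function $\psi$ such that $\sE$ annihilates $Y_{k}^{-1/2}\psi$. The
$\sD$-module descends in the same way.

\begin{defn}\label{def:Dmod}
Let $U\subset U_{k}$ be an affine open set. A $G$-invariant differential operator
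$P$ on the preimage of $U$ induces the operator
$\psi\mapsto Y_{k}^{1/2}P(Y_{k}^{-1/2}\psi)$ on $\sO(U)$. The \emph{$\sD$-module of
$E(3,6)$} on $U$ is the quotient of $\sD_{U}$ by the left ideal generated by the
operators induced from invariant elements of $\sE$.
\end{defn}

On $U_{k}\cap U_{l}$ the two presentations differ by conjugation with
$(Y_{k}/Y_{l})^{1/2}$, which is locally a holomorphic unit. In particular the next
definition does not depend on $k$.

\begin{defn}\label{def:LCSL}
A point $o$ of a resolution of $\sM_{6}$ is an \emph{LCSL} if there are local
coordinates $z_{1},\dots,z_{4}$ at $o$ in which the complement of $P(3,6)$ is
$\{z_{1}z_{2}z_{3}z_{4}=0\}$ and the solutions have a basis of the form
\begin{equation}\label{eq:LCSL}
\omega_{0},\qquad\omega_{0}\log z_{s}+f_{s}\ \ (1\le s\le4),\qquad
\omega_{0}\,q(\log z)+\sum_{s}g_{s}\log z_{s}+g_{0}.
\end{equation}
Here $\omega_{0},f_{s},g_{s}$ are holomorphic at $o$, $\omega_{0}(o)=1$, and $q$ is
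a non-degenerate quadratic form.
\end{defn}

At such a point the local monodromies are unipotent, $\omega_{0}$ is the only power
series solution up to a scalar, and every other solution involves logarithms. The
definition therefore includes the property asserted in \cite[Prop.~3.6]{HLTY}.

\section{\textbf{\textup{A GKZ system on the toric variety $\sM_{3,3}$}}}\label{sec:GKZ}

\subsection{Gauge fixing}

Where the first $n$ columns of $A$ are independent, write $A=(B\mid BC)$ and use the
entries of $B=(b_{ij})$ and $C=(c_{ij})$ as coordinates. The group acts by
\begin{equation}\label{eq:action}
(B,C)\mapsto(gB\tau',\,\tau'^{-1}C\tau''),\qquad\tau=(\tau',\tau'').
\end{equation}
Thus only the torus $T$ which scales rows and columns acts on $C$. Put
$\vartheta_{ij}=c_{ij}\,\partial/\partial c_{ij}$, and let $\sK$ be the left ideal
generated by
\begin{equation}\label{eq:GKZ}
\sum_{i}\vartheta_{ij}+\alpha_{n+j},\qquad\sum_{j}\vartheta_{ij}+1-\alpha_{i},\qquad
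\frac{\partial^{2}}{\partial c_{ij}\partial c_{kl}}-\frac{\partial^{2}}{\partial c_{kj}\partial c_{il}}.
\end{equation}
Since the $2\times2$ minors generate the ideal of a Segre variety, $\sK$ is the GKZ
system of a product of two simplices.

\begin{rem}
For $E(3,6)$, the first order equations say that all row and column sums of
$(\vartheta_{ij})$ equal $-\frac12$. This is the GKZ system of
\cite[Prop.~3.1]{HLTY}. The five Euler operators there, with exponents
$(-\frac12,-\frac12,-\frac12,0,0)$, are the three column sums, row $2$ minus
column $1$, and row $3$ minus column $2$.
\end{rem}

\begin{lem}\label{lem:gauge}
On $\{\det B\neq0\}$, the left ideal $(\det B)\,\sE\,(\det B)^{-1}$ is generated by
$\sK$ and the operators $\partial/\partial b_{ij}$.
\end{lem}

\begin{proof}
By (\ref{eq:action}), the vector field in $Z_{ri}$ is
$\sum_{j}b_{rj}\,\partial/\partial b_{ij}$. It sends $\det B$ to $\delta_{ri}\det B$,
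so conjugation removes the constant $\delta_{ri}$. As $B$ is invertible, the
conjugates of (ii) generate the same left ideal as the $\partial/\partial b_{ij}$.
Modulo this ideal, again by (\ref{eq:action}), the conjugates of (i) are the first
order operators in (\ref{eq:GKZ}), up to sign.

For (iii) we use the identity
\[
\sum_{j=1}^{m}a_{rj}\,\square_{jl}^{ik}=\partial_{kl}Z_{ri}-\partial_{il}Z_{rk}.
\]
Multiplying by $B^{-1}$ gives
$\square_{jl}^{ik}\equiv-\sum_{s}c_{js}\square_{n+s,l}^{ik}$ modulo (ii), for
$j\le n$. Since $\square_{jl}^{ik}$ is antisymmetric in $j,l$, only the operators
with $j,l>n$ are needed. These commute with $\det B$. Finally
$\partial/\partial c_{rj}=\sum_{i}b_{ir}\partial_{i,n+j}$, so they are related to
the second order operators in (\ref{eq:GKZ}) by the invertible matrix
$\bigwedge^{2}B$.
\end{proof}

\subsection{The variety $\sM_{3,3}$}

Return to $(n,m)=(3,6)$. Let $R'_{d}$ be spanned by the monomials in the $c_{ij}$
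whose exponent matrix has all row and column sums equal to $d$, and put
$\sM_{3,3}=\Proj\bigoplus_{d}R'_{d}$. By the Birkhoff-K\"onig theorem, such a matrix
is a sum of $d$ permutation matrices. So the ring is generated by the six monomials
in
\[
\det C=X_{0}+X_{1}+X_{2}-X_{3}-X_{4}-X_{5},\qquad X_{0}=c_{11}c_{22}c_{33}.
\]
As $\sM_{3,3}$ has dimension four, it is the irreducible cubic
$\{X_{0}X_{1}X_{2}=X_{3}X_{4}X_{5}\}$ in $\mP^{5}$. Let $D_{0}=\{\det C=0\}$. The
\emph{$\sD$-module of the GKZ system} on $\sM_{3,3}\setminus D_{0}$ is defined as in
Definition \ref{def:Dmod}, with $T,\sK,\det C$ in place of $G,\sE,Y_{k}$.

\begin{prop}\label{prop:phi}
The map $C\mapsto(\mathbf{1}\mid C)$ induces an isomorphism
$\phi:\sM_{3,3}\setminus D_{0}\to U_{0}$.
\end{prop}

\begin{proof}
We have $Y_{0}=(\det B)^{2}\det C$. By (\ref{eq:action}),
\[
\sO(U_{0})=\mC[a_{ij},Y_{0}^{-1}]^{G}=\mC[c_{ij},(\det C)^{-1}]^{T}
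=\sO(\sM_{3,3}\setminus D_{0}).\qedhere
\]
\end{proof}

\subsection{The local model}

From now on $\{i,j,k\}=\{1,2,3\}$ unless other ranges are given, and
$p\in\{1,2\}$. The chart $\{X_{0}\neq0\}$ of $\sM_{3,3}$ is
\[
\sX=\{x_{1}x_{2}x_{3}=u_{1}u_{2}\}\subset\mC^{5},
\]
with the coordinates
\begin{equation}\label{eq:xu}
x_{i}=\frac{c_{jk}c_{kj}}{c_{jj}c_{kk}},\qquad
u_{1}=\frac{c_{12}c_{23}c_{31}}{c_{11}c_{22}c_{33}},\qquad
u_{2}=\frac{c_{21}c_{32}c_{13}}{c_{11}c_{22}c_{33}}.
\end{equation}
On it, $D_{0}$ is the zero set of $\Delta:=1+u_{1}+u_{2}-x_{1}-x_{2}-x_{3}$. The
singular locus of $\sX$ is the union of the three $x$-axes, with ideal
\[
I=(u_{1},\,u_{2},\,x_{2}x_{3},\,x_{1}x_{3},\,x_{1}x_{2}).
\]

Permuting the columns of $C$ permutes $X_{0},\dots,X_{5}$ transitively. So, by
(\ref{eq:cover}) and Proposition \ref{prop:phi}, \emph{$\sM_{6}$ is covered by the
$S_{6}$-translates of $\sX\setminus D_{0}$.} In particular $\sM_{6}$ is normal and
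its singular locus is a curve. We call the singular points of this curve
\emph{cusps}. They are the translates of the origin of $\sX$, that is, of the class
of $(\mathbf{1}\mid\mathbf{1})$, whose columns coincide in three pairs. At such a
point, the product of the minor on a triple of columns and the complementary minor
is non-zero exactly when the triple meets every pair. Different pairings therefore
give different points, and there are $15$ cusps.

\section{\textbf{\textup{Blowing up $\sM_{6}$}}}\label{sec:blowup}

\subsection{The resolution $\tX\to\sX$}

Let $\sX'\to\sX$ be the blow-up of $I$, and $\tX\to\sX'$ the blow-up of the reduced
singular locus of $\sX'$. Recall that the blow-up of an ideal $I$ in a domain
$\Lambda$ is covered by the spectra of the subrings $\Lambda[I/w]$ of the fraction
field, where $w$ runs over generators of $I$. Put
\[
t_{pi}=u_{p}/x_{i}.
\]

\begin{lem}\label{lem:charts}
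$\sX'$ has exactly two singular points. The variety $\tX$ is covered by the
following copies of $\mC^{4}$, where $S$ runs over the subsets of $\{1,2,3\}$:
\[
\begin{aligned}
V_{i} & =\Spec\mC\Big[x_{j},\,x_{k},\,\frac{u_{1}}{x_{j}x_{k}},\,\frac{u_{2}}{x_{j}x_{k}}\Big],\\
V_{p,S} & =\Spec\mC\big[r_{p,S},\ t_{pi}\ (i\in S),\ t_{pi}^{-1}\ (i\notin S)\big],
\qquad r_{p,S}:=u_{p}\prod_{i\in S}t_{pi}^{-1}.
\end{aligned}
\]
The preimage of $\mathrm{Sing}\,\sX$ is a simple normal crossing divisor with five
components $E_{1},E_{2},E_{3},F_{1},F_{2}$, where $F_{1},F_{2}$ come from the second
blow-up. Its components in $V_{i}$ are $E_{k}=\{x_{j}=0\}$ and $E_{j}=\{x_{k}=0\}$.
Its components in $V_{p,S}$ are $F_{p}=\{r_{p,S}=0\}$ and $E_{i}=\{t_{pi}=0\}$ for
$i\in S$. The orders of vanishing are
\begin{equation}\label{eq:orders}
\begin{array}{c|ccccc}
 & x_{i} & x_{j} & x_{k} & u_{1} & u_{2}\\
\hline
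E_{i} & 0 & 1 & 1 & 1 & 1\\
F_{1} & 1 & 1 & 1 & 1 & 2\\
F_{2} & 1 & 1 & 1 & 2 & 1
\end{array}
\end{equation}
\end{lem}

\begin{proof}
Consider the generator $x_{j}x_{k}$ of $I$ and put $v_{p}=u_{p}/(x_{j}x_{k})$. Then
$x_{i}/x_{k}=v_{1}v_{2}x_{j}$ and $x_{i}/x_{j}=v_{1}v_{2}x_{k}$, so this chart of
$\sX'$ is $V_{i}$.

For the generator $u_{p}$, the ring of the chart is generated by the functions
$u_{p}$, $x_{i}$, $x_{j}x_{k}/u_{p}$ and $u_{3-p}/u_{p}=x_{1}x_{2}x_{3}/u_{p}^{2}$.
These are the eight monomials $r_{p,S}$. So the chart is the affine cone over the
Segre embedding of $(\mP^{1})^{3}$, with $t_{p1},t_{p2},t_{p3}$ as coordinates on
the three factors. The vertices for $p=1,2$ are distinct, since $u_{3-p}/u_{p}$
vanishes at the $p$-th one. Blowing up the vertex gives the total space of
$\sO(-1,-1,-1)$, with zero section $F_{p}$ and standard charts $V_{p,S}$.

The ideal $I$ is generated by $x_{j}x_{k}$ on $V_{i}$, and by
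$u_{p}=r_{p,S}\prod_{i\in S}t_{pi}$ on $V_{p,S}$. This gives the listed hyperplanes.
Writing $x_{1},x_{2},x_{3},u_{1},u_{2}$ in the coordinates of each chart gives
(\ref{eq:orders}). The charts are toric, and a toric divisor is determined by the
orders of the monomials along it, so hyperplanes with the same name belong to the
same divisor.
\end{proof}

\subsection{The contraction and the flip}

The matrix $t=(t_{pi})$ has rank one, and its entries generate the function field,
since $x_{i}=t_{1j}t_{2k}$ and $u_{p}=x_{i}t_{pi}$. Hence $Q:=\Spec\mC[t_{pi}]$ is
the variety of $2\times3$ matrices of rank at most one. This is the cone over
$\mP^{1}\times\mP^{2}$. It is normal, and has the two standard small resolutions
\[
\begin{aligned}
\widetilde{Q} & =\{(t,\lambda)\in Q\times\mP^{1}\mid\text{the columns of $t$ lie in $\lambda$}\},\\
Q^{+} & =\{(t,\eta)\in Q\times\mP^{2}\mid\text{the rows of $t$ lie in $\eta$}\}.
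\end{aligned}
\]
They are the total spaces of $\sO_{\mP^{1}}(-1)^{\oplus3}$ and
$\sO_{\mP^{2}}(-1)^{\oplus2}$. For $S=\{1,2,3\}$, the coordinates of $V_{p,S}$ are
the $p$-th row of $t$ and the ratio $u_{3-p}/u_{p}$ of the two rows. Thus
\[
\widetilde{Q}=V_{1,\{1,2,3\}}\cup V_{2,\{1,2,3\}}\subset\tX.
\]
In $Q$, the image of $E_{i}$ is the locus where the $i$-th column vanishes, and the
image of $F_{p}$ is the locus where the $(3-p)$-th row vanishes.

Put $E=E_{1}+E_{2}+E_{3}$ and $F=F_{1}+F_{2}$. Let $\bX\to\sX$ be the blow-up of the
ideal
\[
J=H^{0}\big(\tX,\sO(-2E-3F)\big)\subset\sO(\sX).
\]

\begin{lem}\label{lem:contraction}
There is a morphism $\rho:\tX\to\bX$ over $\sX$. The variety $\bX$ contains $Q$ as an
open subset, and over it $\rho$ is $\widetilde{Q}\to Q$. Away from the vertex of
$Q$, $\rho$ is an isomorphism.
\end{lem}

\begin{proof}
By Lemma \ref{lem:charts}, the sheaf $\sO(-2E-3F)$ is generated on $V_{i}$ and on
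$V_{p,S}$, respectively, by
\[
w_{i}=(x_{j}x_{k})^{2},\qquad
w_{p,S}=u_{p}^{2}\,r_{p,S}=u_{p}^{3-|S|}\prod_{i\in S}x_{i}.
\]
By (\ref{eq:orders}), each of these monomials has order at least $2$ along all of
$E_{1},E_{2},E_{3}$, and at least $3$ along $F_{1},F_{2}$. So they lie in $J$. Hence
$J\sO_{\tX}=\sO(-2E-3F)$ is invertible, and $\rho$ exists. It is proper and
birational, hence surjective.

There are eighteen monomials $w$ in the list. The monomial $x_{1}x_{2}x_{3}$ belongs
to both charts of $\widetilde{Q}$, and for it we put $W=\widetilde{Q}$. Every other
$w$ belongs to one chart $W\simeq\mC^{4}$. We claim that
\[
\sO(\sX)[J/w]=\sO(W).
\]
The inclusion $\subset$ holds because $w$ generates $J\sO_{W}$. For the converse,
note that $\sO(\widetilde{Q})=\mC[t_{pi}]$ and that
\[
t_{pi}=\frac{w_{p,S\setminus\{i\}}}{w_{p,S}}\ \ (i\in S),\qquad
t_{pi}^{-1}=\frac{w_{p,S\cup\{i\}}}{w_{p,S}}\ \ (i\notin S),\qquad
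\frac{u_{p}}{x_{j}x_{k}}=\frac{w_{p,\{j,k\}}}{w_{i}}.
\]
For $S=\emptyset,\{i\},\{j,k\}$, the remaining coordinate $r_{p,S}$ equals $u_{p}$,
$x_{i}$, $w_{i}/w_{p,S}$, respectively. This proves the claim.

So $\Spec\sO(W)$ is the chart of $\bX$ given by $w$. The map $W\to\Spec\sO(W)$ is an
isomorphism or is $\widetilde{Q}\to Q$. In both cases it is proper, so the dense open
set $W$ is also closed in the preimage of this chart, and equals it. Since $\rho$ is
surjective, these charts cover $\bX$.
\end{proof}

Let $\tX^{+}\to\bX$ be the blow-up of the prime divisor $\rho(F_{1})$. It is an
isomorphism away from the vertex of $Q$, because $\bX$ is smooth there. Over $Q$ it
is the closure of the graph of $[t_{21}:t_{22}:t_{23}]$, which is $Q^{+}$. We keep
the names $E_{i},F_{p}$ for the strict transforms. The chart $\{\eta_{i}\neq0\}$ of
$Q^{+}$ is
\begin{equation}\label{eq:Vplus}
V_{i}^{+}=\Spec\mC[\,t_{2i},\ t_{1i},\ x_{i}/x_{j},\ x_{i}/x_{k}\,].
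\end{equation}
The preimage of $\mathrm{Sing}\,\sX$ in it consists of the four coordinate
hyperplanes, which are $F_{1},F_{2},E_{j},E_{k}$ in this order.

Lemma \ref{lem:charts} and (\ref{eq:Vplus}) show that four exceptional divisors meet
exactly at the points
\begin{equation}\label{eq:points}
o_{p}=E_{1}\cap E_{2}\cap E_{3}\cap F_{p}\in\tX,\qquad
o_{i}^{+}=E_{j}\cap E_{k}\cap F_{1}\cap F_{2}\in\tX^{+}.
\end{equation}
These are the origins of $V_{p,\{1,2,3\}}$ and $V_{i}^{+}$. All five lie over the
vertex of $Q$.

\subsection{The global resolutions}

As in \cite{HLTY}, let $f:\tM\to\sM_{6}$ be the blow-up of the reduced singular
locus, followed by the blow-up of the singular points of the result. Write $E$ for
the strict transform of the first exceptional divisor and $F$ for the second
exceptional divisor.

\begin{thm}\label{thm:flip}
There is a diagram of normal projective varieties over $\sM_{6}$,
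\[
\tM\xrightarrow{\ \rho\ }\bM\xleftarrow{\ \rho^{+}}\tM^{+},
\]
in which $\tM$ and $\tM^{+}$ are resolutions of $\sM_{6}$ with simple normal
crossing exceptional divisors. Near each cusp the diagram is
$\tX\to\bX\leftarrow\tX^{+}$. The morphism $\rho$ contracts exactly $15$ disjoint
lines with normal bundle $\sO(-1)^{\oplus3}$, and $\rho^{+}$ contracts exactly $15$
disjoint planes with normal bundle $\sO(-1)^{\oplus2}$. The diagram is the flip of
$\rho$ for the klt pair $(\tM,\frac12E)$.
\end{thm}

\begin{proof}
Let $\bM$ be the blow-up of $\sM_{6}$ along the ideal sheaf $f_{*}\sO(-2E-3F)$. The
definitions of $\tM$ and $\bM$ involve no choices. So over each translate of
$\sX\setminus D_{0}$ they agree with $\tX$ and $\bX$, and Lemmas \ref{lem:charts} and
\ref{lem:contraction} apply. Over each cusp choose one of the two components of $F$.
Their images in $\bM$ are disjoint; let $\tM^{+}$ be the blow-up of their union. For
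either choice, this replaces $Q$ by $Q^{+}$ and changes nothing else. All three
varieties are obtained from $\sM_{6}$ by blowing up, so they are projective.

On the contracted line in $\widetilde{Q}$, the canonical class $K$ has degree
$-2+3=1$, and each $E_{i}$ has degree $-1$. On a line in the contracted plane of
$Q^{+}$, $K$ has degree $-3+2=-1$, and each $E_{i}=\{\eta_{i}=0\}$ has degree $1$. So
$K+\frac12E$ has degree $-\frac12$ on the first line and $\frac12$ on the second. It
is therefore $\rho$-antiample and $\rho^{+}$-ample.
\end{proof}

One may also glue in $\tX$ at some cusps and $\tX^{+}$ at the others. The results
below hold for these mixed resolutions as well.

\section{\textbf{\textup{Local solutions at the boundary points}}}\label{sec:solutions}

Let $o$ be any of the five points (\ref{eq:points}), and let $z_{1},\dots,z_{4}$ be
the coordinates of its chart.

\subsection{Exponents and vanishing orders}

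Let $L$ be the lattice of integral $3\times3$ matrices with zero row and column sums.
Every $\ell\in L$ is a difference of two non-negative integral matrices with constant
row and column sums. So the functions $c^{\ell}=\prod c_{ij}^{\ell_{ij}}$ are exactly
the Laurent monomials in the $x_{i},u_{p}$, or equivalently in $z_{1},\dots,z_{4}$.
Let $\nu_{i}(\ell)$ and $\mu_{p}(\ell)$ be the orders of $c^{\ell}$ along $E_{i}$ and
$F_{p}$. Then
\[
c^{\ell}=z_{1}^{N_{1}(\ell)}\cdots z_{4}^{N_{4}(\ell)},
\]
where $N_{1},\dots,N_{4}$ are four of the five linear forms $\nu_{i},\mu_{p}$.

\begin{lem}\label{lem:matrix}
For $\ell\in L$ we have $\mu_{1}+\mu_{2}=\nu_{1}+\nu_{2}+\nu_{3}$ and
\begin{equation}\label{eq:matrix}
\ell=\begin{pmatrix}
-\nu_{1} & \mu_{2}-\nu_{3} & \mu_{1}-\nu_{2}\\
\mu_{1}-\nu_{3} & -\nu_{2} & \mu_{2}-\nu_{1}\\
\mu_{2}-\nu_{2} & \mu_{1}-\nu_{1} & -\nu_{3}
\end{pmatrix}.
\end{equation}
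Call two of the six entries $\mu_{p}-\nu_{i}$ \emph{linked} if they have the same $p$
or the same $i$. If no two linked entries of $\ell$ are both negative, then all the
$\nu_{i}$ and $\mu_{p}$ are non-negative, and so $c^{\ell}$ is holomorphic at $o$.
\end{lem}

\begin{proof}
Both identities are linear in $\ell$, and by (\ref{eq:orders}) they hold for the five
monomials (\ref{eq:xu}). Now
\[
\nu_{i}=(\mu_{1}-\nu_{j})+(\mu_{2}-\nu_{k})=(\mu_{1}-\nu_{k})+(\mu_{2}-\nu_{j}).
\]
If $\nu_{i}<0$, then each of the two sums has a negative term, and these terms are
linked. So all $\nu_{i}\geq0$. For fixed $p$, at most one $\mu_{p}-\nu_{i}$ is
negative, so $\mu_{p}\geq0$.
\end{proof}

In matrix notation, the nine linked pairs are the pairs $\ell_{ij},\ell_{jk}$ with
$i\neq j\neq k$, where $k=i$ is allowed.

\subsection{The equations and their leading terms}

We identify a linear form $N$ on $L$ with the vector field
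$c^{\ell}\mapsto N(\ell)c^{\ell}$. Then $N_{s}$ is $z_{s}\,\partial/\partial z_{s}$.
Let $\theta_{ij}$ be the vector field of the form $\ell\mapsto\ell_{ij}$, and put
$\theta'_{ij}=\theta_{ij}-\frac12\delta_{ij}$, for all $i,j$.

The solutions of the first order equations in (\ref{eq:GKZ}) are the functions
$X_{0}^{-1/2}\omega(z)$, and $\vartheta_{ij}$ acts on $\omega$ as $\theta'_{ij}$. Every
$2\times2$ submatrix of $C$ contains a diagonal entry. So the nine second order
equations are
\begin{equation}\label{eq:PF}
\theta_{ij}\theta_{jk}\,\omega=y_{ijk}\,\theta'_{ik}\theta'_{jj}\,\omega,\qquad
y_{ijk}:=\frac{c_{ij}c_{jk}}{c_{ik}c_{jj}}\qquad(i\neq j\neq k,\ k=i\text{ allowed}).
\end{equation}
The coefficients $y_{ijk}$ are the six $t_{pj}$ and $x_{1},x_{2},x_{3}$. They are
regular on $Q$ and vanish at its vertex, hence they vanish at $o$.

This suggests the following ring. Let $H$ be the ring of polynomial functions on
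$L\otimes\mC$, modulo the nine products of linked entries. In the basis $h=\mu_{1}$,
$e_{i}=\mu_{1}-\nu_{i}$ of the linear forms we have $\mu_{2}-\nu_{i}=h-e_{j}-e_{k}$, and
the relations become
\[
e_{i}e_{j}=0,\qquad he_{i}=0,\qquad e_{i}^{2}=-h^{2}.
\]
They kill every cubic monomial. So $H$ has the basis $1,N_{1},\dots,N_{4},h^{2}$, and
multiplication in degree one is a non-degenerate pairing. (It is the cohomology ring of
$\mP^{2}$ blown up at three points, the surface which appears in the mirror geometry of
\cite{HLYII}.)

\subsection{The Frobenius series}

For an integer $n$ put
\[
[s]_{n}=\frac{1}{(s+1)\cdots(s+n)}\ \ (n\geq0),\qquad
[s]_{n}=s(s-1)\cdots(s+n+1)\ \ (n<0).
\]
Then $(s+n)[s]_{n}=[s]_{n-1}$ for all $n$. Let $\varepsilon_{ij}\in H$ be the class of
$\ell\mapsto\ell_{ij}$. It is nilpotent, so we may define the $H$-valued series
\begin{equation}\label{eq:Omega}
\Omega=\exp\Big(\sum_{s=1}^{4}N_{s}\log z_{s}\Big)\sum_{\ell\in L}\gamma(\ell)\,c^{\ell},\qquad
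\gamma(\ell)=\prod_{i,j=1}^{3}\big[\varepsilon_{ij}-\tfrac12\delta_{ij}\big]_{\ell_{ij}}.
\end{equation}

\begin{prop}\label{prop:solutions}
The point $o$ is an LCSL. The six components of $\Omega$ form a basis of the solutions
of (\ref{eq:PF}) near $o$.
\end{prop}

\begin{proof}
\emph{The boundary.} The set $P(3,6)$ is where all minors of $C$, of every size, are
non-zero. The entries are non-zero exactly when $u_{1}u_{2}\neq0$, which by
(\ref{eq:orders}) means $z_{1}z_{2}z_{3}z_{4}\neq0$. Up to monomial factors, the other
minors are $1-y_{ijk}$ and $\Delta$, and these equal $1$ at $o$. So near $o$ the
complement of $P(3,6)$ is $\{z_{1}z_{2}z_{3}z_{4}=0\}$.

\emph{Convergence.} If $i\neq j$ and $\ell_{ij}<0$, then $\varepsilon_{ij}$ divides the
corresponding factor of $\gamma(\ell)$. So $\gamma(\ell)=0$ whenever two linked entries
are negative. By Lemma \ref{lem:matrix}, $\sum\gamma(\ell)c^{\ell}$ is a power series in
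$z$ with constant term $1$. Fix a submultiplicative norm on $H$. There is a constant
$\kappa$ such that the factors in (\ref{eq:Omega}) satisfy $\|[s]_{n}\|\le\kappa^{n}/n!$
and $\|[s]_{-n}\|\le\kappa^{n}n!$ for $n>0$. Let $d$ be the sum of the positive entries
of $\ell\neq0$. The negative entries have sum $-d$, so
\[
\|\gamma(\ell)\|\le\kappa^{2d}\,\frac{d!}{\prod_{\ell_{ij}>0}\ell_{ij}!}\le(9\kappa^{2})^{d}.
\]
Since $d$ is at most a constant times the degree of $c^{\ell}$ in $z$, the series
converges near $o$.

\emph{Six solutions.} The operator $\theta'_{ij}$ multiplies the $\ell$-th term of
$\Omega$ by $\varepsilon_{ij}-\frac12\delta_{ij}+\ell_{ij}$. This replaces $\gamma(\ell)$
by $\gamma(\ell-\mathbf{e}_{ij})$, where $\mathbf{e}_{ij}$ is the matrix unit and $\gamma$
is given by the same product for all integral matrices. Hence on both sides of
(\ref{eq:PF}) the coefficient of the $\ell$-th term is
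$\gamma(\ell-\mathbf{e}_{ij}-\mathbf{e}_{jk})$, and $\Omega$ is a solution. Its components
in the basis $1,N_{1},\dots,N_{4},h^{2}$ have the form (\ref{eq:LCSL}), with the
non-degenerate form $q$ defined by $q(\xi)h^{2}=\frac12(\sum\xi_{s}N_{s})^{2}$. Their
logarithmic terms show that they are linearly independent.

\emph{No other solutions.} The operators in (\ref{eq:PF}) are polynomials of degree two in
the $z_{s}\,\partial/\partial z_{s}$, with holomorphic coefficients. At $o$ their quadratic
parts are the relations of $H$. So at $o$ these quadratic parts, together with $h^{2}$, span
all quadratic forms, and their multiples span all cubic forms. Spanning is an open
condition, so the same holds over the holomorphic functions on a neighborhood of $o$. By
induction on the degree, each monomial in the $z_{s}\,\partial/\partial z_{s}$ is congruent,
modulo the left ideal of (\ref{eq:PF}), to a holomorphic combination of the six operators
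$1,N_{1},\dots,N_{4},h^{2}$. At a nearby point with $z_{1}z_{2}z_{3}z_{4}\neq0$, the Taylor
series of a solution is therefore determined by six numbers.

Finally, by Lemma \ref{lem:gauge} the solutions of $E(3,6)$ on $U_{0}$ are
$\psi=\Delta^{1/2}\omega$. The factor $\Delta^{1/2}$ is holomorphic and equals $1$ at $o$,
so it preserves the form (\ref{eq:LCSL}).
\end{proof}

\begin{rem}
The component of $\Omega$ along $1$ is
\[
\omega_{0}=\sum_{\ell}(-1)^{\nu_{1}+\nu_{2}+\nu_{3}}\,
\frac{\prod_{i}\Gamma(\nu_{i}+\frac12)}{\Gamma(\frac12)^{3}\prod_{p,i}(\mu_{p}-\nu_{i})!}\;c^{\ell},
\]
summed over the $\ell\in L$ with all $\mu_{p}-\nu_{i}\geq0$. Up to the signs of the
coordinates, this is the series in \cite[Sect.~3.2]{HLTY}.
\end{rem}

\section{\textbf{\textup{Hypergeometric $\sD$-modules and their LCSLs}}}\label{sec:main}

We can now state the two remaining theorems. Put $\phi_{\sigma}=\sigma\circ\phi$ for
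$\sigma\in S_{6}$.

\begin{thm}\label{thm:GKZ}
The five maps $\phi_{\sigma_{k}}:\sM_{3,3}\setminus D_{0}\to\sM_{6}$ $(k=0,\dots,4)$ are open
immersions whose images cover $\sM_{6}$. Each of them identifies the $\sD$-module of the GKZ
system with the restriction of the $\sD$-module of $E(3,6)$.
\end{thm}

\begin{proof}
The first claim is (\ref{eq:cover}) together with Proposition \ref{prop:phi}. For the second,
we may assume $k=0$ by the $S_{6}$-invariance of $\sE$. Let $P$ be a $G$-invariant operator.
Modulo the left ideal generated by the $\partial/\partial b_{ij}$, the operator
$(\det B)P(\det B)^{-1}$ is congruent to a unique operator $P_{0}$ which involves no
$\partial/\partial b_{ij}$. By uniqueness and (\ref{eq:action}), $P_{0}$ is $G$-invariant. So
it is a $T$-invariant operator in $C$ alone, and every such operator arises, from $P=P_{0}$.
By Lemma \ref{lem:gauge}, $P\in\sE$ if and only if $P_{0}\in\sK$. Since
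$Y_{0}^{-1/2}=(\det B)^{-1}(\det C)^{-1/2}$, the operators $P$ and $P_{0}$ induce the same
operator on the quotient. The two $\sD$-modules are thus defined by the same left ideal.
\end{proof}

\begin{thm}\label{thm:LCSL}
On $\tM$, on $\tM^{+}$ and on the mixed resolutions, the LCSLs are exactly the points where
four components of the normal crossing exceptional divisor meet. They are the images of the
points (\ref{eq:points}) under the maps induced by the $\phi_{\sigma_{k}}$ on the six
coordinate charts $\sX$ of $\sM_{3,3}$. There are $30$ of them on $\tM$ and $45$ on
$\tM^{+}$. At each of them the solutions are spanned by the components of
$\Delta^{1/2}\Omega$.
\end{thm}

\begin{proof}
By Section \ref{sec:blowup}, four exceptional components meet exactly at the points
(\ref{eq:points}) over the $15$ cusps. These are LCSLs with the stated solutions, by
Proposition \ref{prop:solutions}.

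Conversely, suppose that a branch $\{z_{1}=0\}$ of the boundary at some LCSL is not
exceptional. Then it lies over the image of a hypersurface on which one maximal minor of $A$
vanishes. After permuting the columns, we may take this minor to be $[234]$, which equals
$c_{11}$ for $A=(\mathbf{1}\mid C)$. Choose a general matrix $C_{0}$ with $c_{11}=0$ whose
image lies on the branch. Near $C_{0}$, the function $z_{1}$ is a unit times a positive power
of $c_{11}$. So $\omega_{0}\log z_{1}+f_{1}$ gives a solution
\[
\Phi=\varphi_{1}\log c_{11}+\varphi_{0}
\]
of (\ref{eq:GKZ}), with $\varphi_{0},\varphi_{1}$ holomorphic and $\varphi_{1}(C_{0})\neq0$.
The first order equations give
$\sum_{k,l=2}^{3}\vartheta_{kl}\Phi=(\vartheta_{11}-\frac12)\Phi$. The second order equations
then give
\[
\vartheta_{11}\big(\vartheta_{11}-\tfrac12\big)\Phi
=c_{11}\sum_{k,l=2}^{3}\frac{c_{kl}}{c_{1l}c_{k1}}\,\vartheta_{1l}\vartheta_{k1}\Phi.
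\]
As $c_{11}\to0$ along a ray ending at $C_{0}$, the left side tends to
$-\frac12\varphi_{1}(C_{0})$ and the right side tends to $0$. This is a contradiction, so all
four branches are exceptional.
\end{proof}

We close with the covering conjectured in \cite[Conj.~7.4]{HLTY}. As the parameter space of
$E(n,m)$ we take the GIT quotient $\sM(n,m)$. It is the Proj of the ring whose part of degree
$d$ consists of the polynomials with
$P(gA\tau)=(\det g)^{md}(\tau_{1}\cdots\tau_{m})^{nd}P(A)$.

\begin{prop}
$\sM(n,m)$ is covered by finitely many open sets with the following property. After a
permutation of the columns and exponents, the map $C\mapsto(\mathbf{1}\mid C)$ identifies the
set with a Zariski open subset of a toric variety, and over it $E(n,m)$ is the GKZ system
(\ref{eq:GKZ}) in the sense of Lemma \ref{lem:gauge}.
\end{prop}

\begin{proof}
The $SL(n,\mC)$-invariants of $A$ are generated by the maximal minors. So each part of degree
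$d>0$ is spanned by products $Y$ of such minors, and finitely many of the sets $\{Y\neq0\}$
cover $\sM(n,m)$. After permuting the columns, $\det B$ is a factor of $Y$, so Lemma
\ref{lem:gauge} applies over $\{Y\neq0\}$. Write $Y=(\det B)^{md}y(C)$, and let $\chi$ be the
$T$-weight of $y$. As in Proposition \ref{prop:phi}, the coordinate ring of $\{Y\neq0\}$ is
$\mC[c_{ij},y^{-1}]^{T}$. This is also the coordinate ring of $\{y\neq0\}$ in the toric variety
$\Proj\bigoplus_{e\geq0}\mC[c_{ij}]_{e\chi}$, where $\mC[c_{ij}]_{e\chi}$ is spanned by the
monomials of weight $e\chi$.
\end{proof}

We make no claim about resolutions or LCSLs for general $(n,m)$.

\end{document}
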